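\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathcal K}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}\par}

\begin{document}

\title{Global well posedness of a kinetic model for angiogenesis without velocity cut-offs, and the threshold for singular branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
The tips of the blood vessels attracted by a tumor can be described by a kinetic Fokker-Planck equation with memory, coupled to a diffusion equation for a growth factor that the tips consume. Global solutions were known when the flux of tips is cut off at large velocities and the branching coefficient is bounded. We prove global existence, uniqueness and Lipschitz stability with no cut-off, for large data, in dimensions $N=2,3$. The branching coefficient may be any measure that gives mass $O(r^\vartheta)$ to balls of radius $r\le1$, with $\vartheta>N-2$. This exponent is sharp. In particular, for the Dirac measure of the original model, nontrivial data admit no bounded continuous solution, and the solutions of the regularized problems diverge on every time interval. The global bounds come from compensated integrability on dyadic velocity shells, combined with the maximum principle for the growth factor.

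\section{Introduction}

A tumor short of oxygen releases a growth factor that makes nearby vessels sprout. The tips of the new vessels climb the gradient of this factor and consume it as they advance. They branch at random, and they stop when they meet an existing vessel (anastomosis). Bonilla, Capasso, \'Alvaro and Carretero \cite{bcac} proposed a deterministic description of this process in terms of the density of tips $p(t,x,v)$ and the concentration $c(t,x)$ of the factor:
\begin{align}
&\partial_t p+v\cdot\nabla_xp+\nabla_v\cdot[(F(c)-kv)p]-\sigma\Delta_vp
=\alpha(c)\rho\,p-\gamma p\int_0^t\tilde p\,ds,\label{eq:p}\\
&\partial_tc=d\Delta_xc-\eta\,c\,j(p),\label{eq:c}\\
&p(0)=p_0,\qquad c(0)=c_0.\label{eq:0}
\end{align}
Here $x,v\in\R^N$, $N=2,3$, all the parameters are positive, and
\[
\alpha(c)=\frac{\alpha_1c}{c_R+c},\quad F(c)=\frac{d_1\nabla_xc}{(1+\gamma_1c)^{q_1}},\quad
\tilde p=\int p\,dv,\quad j(p)=\Big|\int\omega(v)p\,dv\Big|.
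\]
The two terms on the right of (\ref{eq:p}) account for branching and anastomosis. The coefficient $\rho$ is a nonnegative measure in the velocity variable. We allow any measurable weight $\omega$, scalar or vector valued, such that
\[
|\omega(v)|\le\omega_1\jv,\qquad \jv=(1+|v|^2)^{1/2}.
\]
The fluxes without cut-off are $\omega=|v|$ and $\omega=v$. In \cite{bcac}, $\rho$ is a Dirac measure $\delta_{v_0}$, which is replaced by a narrow gaussian in the computations.

Carpio and Duro \cite[Theorem 5.1]{cd} constructed global solutions when $\rho$ is a smooth bounded function and $\omega$ is $|v|$ times a Fermi-Dirac cut-off. They proved uniqueness when $\nabla_vp_0\in L^\infty_xL^1_v$. Without the cut-off they obtained local solutions, for data with faster decay \cite[Theorem 6.3]{cd}. They left open both global existence without cut-off and existence for $\rho=\delta_{v_0}$. The extension to annular domains in \cite{cdn} keeps the cut-off and the bounded coefficient. The effect of the cut-off was examined numerically in \cite{num}. Capasso and Flandoli \cite{cf} derived from a particle system a related model, with mollified interactions and a different branching term.

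The system is close to the Vlasov-Poisson-Fokker-Planck system, whose global theory rests on fundamental solutions and on the propagation of velocity decay or moments \cite{degond,vo,bouchut}, see also \cite{lp}. Removing the cut-off creates two obstacles that are absent there. The source of the field is a first moment of $p$, and there is no conserved energy. Direct moment estimates then lead to a superlinear differential inequality \cite[Section 6]{cd}.

We answer the two questions of \cite{cd} just mentioned. Let $H_t$ be the kernel of $e^{t\Delta}$ in $\R^N$. Our hypotheses are:
\begin{itemize}
\item[(H1)] $c_0\ge0$ and $c_0\in W^{1,\infty}(\R^N)$.
\item[(H2)] $p_0\ge0$ and $\jv^\beta p_0\in L^1\cap L^\infty(\R^{2N})$ for some $\beta>N$.
\item[(H3)] The function $\phi(t)=\|H_t*\rho\|_\infty$ is integrable on $(0,1)$.
\end{itemize}
If $\rho(B_r(v))\le Cr^\vartheta$ for all $v$ and all $r\le1$, then $\phi(t)\le Ct^{(\vartheta-N)/2}$ for $t\le1$, and (H3) holds when $\vartheta>N-2$. Bounded functions, functions in $L^q$ with $q>N/2$, and the surface measure of a sphere are admissible.

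Theorem 5.1 below states that, under (H1)-(H3), the system has a unique global solution, which depends on the data in a locally Lipschitz way. It contains Theorem 5.1 of \cite{cd}, and it dispenses with the cut-off, the boundedness of $\rho$, and the conditions $\nabla_xc_0\in L^2$ and $\nabla_vp_0\in L^\infty_xL^1_v$. Theorem 6.1 shows that existence fails for some measures with $\vartheta=N-2$, and for $\rho=\delta_{v_0}$ in both dimensions. It also shows that the regularized problems have no uniform $L^1$ bound in these cases. We do not study long time behavior.

The main tool is Serre's compensated integrability inequality \cite{serre}, which he applied to kinetic equations in \cite{serre,serre2}. Wang \cite{wang} has used it to obtain a critical density estimate and moment propagation for the Vlasov-Poisson system. That is the closest precedent for our Lemma 4.3. We apply the inequality to concave truncations of the density, on each dyadic velocity shell. The result is a bound for $\iint j^q$, with $q$ slightly below $2$, that is linear in the integral of the power $2q$ of the force and has a small constant on short time intervals. Since $c$ is bounded, parabolic regularity gives the reverse bound, and the estimate closes.

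Section 2 collects bounds for the field free kernel. Section 3 solves linear problems with a measure as potential. Section 4 contains the estimates on velocity moments. Section 5 proves global well posedness by iteration, and Section 6 treats Dirac measures.

\section{Kernel estimates for the field free operator}

We fix $T>0$ and write $z=(x,v)$, $\zeta=(\xi,\nu)$. Positive constants $C,\kappa$ may depend on $T$, $N$, $\beta$, the parameters of the model and the exponents in each statement. Other dependences are indicated. We denote by $\X$ the space with norm $\|h\|_\X=\|\jv^\beta h\|_1+\|\jv^\beta h\|_\infty$, and we set
\[
\LL_Fp=\partial_tp+v\cdot\nabla_xp+\nabla_v\cdot[(F-kv)p]-\sigma\Delta_vp .
\]
The fundamental solution $G(t;z,\zeta)$ of $\LL_0$ is the density at $z$ of the process $Z_t=(X_t,V_t)$ that starts at $\zeta$ and solves
\begin{equation}\label{langevin}
dX=V\,dt,\qquad dV=-kV\,dt+\sqrt{2\sigma}\,d\mathsf B,
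\end{equation}
where $\mathsf B$ is a Brownian motion. Let $\bar G$ be the same kernel with $\sigma$ replaced by $2\sigma$. The associated semigroups are $S(t)$ and $\bar S(t)$. Notice that $\phi$ is nonincreasing, and that (H3) bounds the mass of $\rho$ on unit balls.

\head{Lemma 2.1.} {\it For $0<s<t\le T$:
\begin{itemize}
\item[(G1)] $G\le C\bar G$ and $|\nabla_\nu G|\le Ct^{-1/2}\bar G$.
\item[(G2)] $\bar S(t)1=e^{Nkt}$ and $\|\bar S(t)h\|_\X\le C\|h\|_\X$.
\item[(G3)] $\displaystyle\iint\bar G(t-s;z,z')\bar G(s;z',\zeta)\,dx'\rho(dv')\le[\phi(\kappa s)+\phi(\kappa(t-s))]\,\bar G(t;z,\zeta)$.
\end{itemize}}

\head{Proof.} The kernel $G$ is a centered gaussian density evaluated at $z-E_t\zeta$, where $E_t\zeta=(\xi+k^{-1}(1-e^{-kt})\nu,\,e^{-kt}\nu)$. Its covariance $\Sigma_t$ is comparable to ${\rm diag}(t^3I,tI)$, and $\bar G$ has covariance $2\Sigma_t$. Since $|\Sigma_t^{-1/2}\partial_{\nu_i}E_t\zeta|\le Ct^{-1/2}$, we get (G1). For (G2), use $\det E_t=e^{-Nkt}$ and $\jv\le C\langle\nu\rangle\langle v-e^{-kt}\nu\rangle$. The integrals of $\langle v-e^{-kt}\nu\rangle^\beta\bar G$ in $z$ and in $\zeta$ are both bounded.

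Divided by $\bar G(t;z,\zeta)$, the left side of (G3) is the integral against $\rho$ of the density of $V_s$ given $Z_0=\zeta$, $Z_t=z$, for the process with diffusion $2\sigma$. This density is gaussian, with covariance $\varsigma^2I$, so the quotient is at most $\phi(\varsigma^2/2)$. It remains to show that $\varsigma^2\ge\kappa\delta$, where $\delta=\min(s,t-s)$.

We may work in one coordinate. Up to constants, $V_s,V_t,X_t$ are Wiener integrals of functions $f_0,f_1,f_2\in L^2(0,t)$, and $\varsigma$ is the distance from $f_0$ to the span of $f_1,f_2$. The scalar products $(f_i,h)$ are the values of $V_s,V_t,X_t$ when the equations are solved from the origin with $d\mathsf B$ replaced by $h\,d\tau$. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$ and $\int\psi=0$. Choose $h$ so that the resulting velocity is $\psi((\tau-s)/\delta)$. Then $(f_0,h)=1$, $(f_1,h)=(f_2,h)=0$ and $\|h\|_2^2\le C/\delta$. Hence $\varsigma^2\ge\delta/C$. $\square$

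\section{Fokker-Planck problems with measure potentials}

Assume (H3) and consider
\begin{equation}\label{lin}
\LL_Fp=(\alpha\rho-a)p,\qquad p(0)=p_0\in L^\infty,
\end{equation}
where $F,\alpha,a$ are bounded Borel functions of $(t,x)$, with $0\le\alpha\le\alpha_1$ and $a\ge0$. A solution is a bounded function, continuous for $t>0$, that satisfies the equation and the initial condition in the sense of distributions. Continuity gives a meaning to $\rho p$. Testing with solutions of the adjoint of $\LL_0$ shows that (\ref{lin}) is equivalent to $p=S(t)p_0+\K p$, where
\[
\K f(t,z)=\int_0^t\!\!\iint(F\cdot\nabla_\nu G-aG)f\,d\xi\,d\nu\,ds+\int_0^t\!\!\iint\alpha Gf\,d\xi\,\rho(d\nu)\,ds .
\]
Here $G=G(t-s;z,\zeta)$, and the other functions are evaluated at $(s,\zeta)$.

We call the problem {\it regular} if $F,\alpha,a,\rho$ are smooth and bounded with all their derivatives, and $0\le p_0\in C_c^\infty$. The solution is then smooth, decays rapidly in $z$ with its derivatives, and is given by the Feynman-Kac formula \cite{friedman}
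\begin{equation}\label{fk}
p(t,z)=e^{Nkt}\,\E\Big[p_0(\hat Z_t)\exp\int_0^t(\alpha\rho-a)(t-s,\hat Z_s)\,ds\Big],
\end{equation}
where $\hat Z_0=z$, $d\hat X=-\hat V\,ds$ and $d\hat V=(k\hat V-F(t-s,\hat X))\,ds+\sqrt{2\sigma}\,d\mathsf B$.

The general case is solved by a perturbation series, as in \cite{vo,cd}. The use of a bridge estimate like (G3) for singular potentials is familiar from Schr\"odinger perturbations, see \cite{bhj}.

\head{Proposition 3.1.} {\it Problem (\ref{lin}) has a unique solution. Moreover:
\begin{itemize}
\item[(i)] If $p_0\ge0$, then $0\le p(t)\le C\bar S(t)p_0$. The constant depends on $\phi$ and $\|F\|_\infty$, but not on $a$.
\item[(ii)] If $p'$ is the solution for $F',\alpha',a',p_0'$, and $p_0,p_0'\in\X$, then
\[
\|p(t)-p'(t)\|_\X\le C\|p_0-p_0'\|_\X+C\|p_0\|_\X\|(F-F',\alpha-\alpha',a-a')\|_{L^\infty((0,t)\times\R^N)},
\]
with $C$ depending on $\phi$ and on bounds for the coefficients.
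\item[(iii)] Let $\rho_i=H_{1/i}*\rho$, and let $F_i,\alpha_i,a_i,p_{0,i}$ be uniformly bounded and converge a.e. to $F,\alpha,a,p_0$. Then the solutions $p_i$ converge to $p$ locally uniformly for $t>0$.
\end{itemize}}

\head{Proof.} Let $h\ge0$ be bounded. If $f$ is a Borel function with $|f(s)|\le e^{\lambda s}\bar S(s)h$ everywhere, then (G1) and (G3) give
\begin{equation}\label{contr}
|\K f(t)|\le C\|(F,\alpha,a)\|_\infty\,e^{\lambda t}\bar S(t)h\int_0^te^{-\lambda(t-s)}\Theta(t,s)\,ds,
\end{equation}
with $\Theta=(t-s)^{-1/2}+\phi(\kappa s)+\phi(\kappa(t-s))$. The functions $\Theta(t,\cdot)$ are uniformly integrable, so the last integral tends to zero as $\lambda\to\infty$, uniformly in $t$. For large $\lambda$, $\K$ is thus a contraction for the norm $\sup|f|/(e^{\lambda t}\bar S(t)h)$. The choice $h=1$ gives a unique bounded solution of the integral equation. The choice $h=|p_0|$ gives $|p|\le C\bar S(t)|p_0|$. To prove (ii), write
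\[
(I-\K')(p-p')=S(t)(p_0-p_0')+(\K-\K')p .
\]
We invert $I-\K'$ on each term, with $h=|p_0-p_0'|$ and $h=|p_0|$ respectively, and use (\ref{contr}) and (G2).

For bounded $f$, the part of $\K f$ with $t-s<\delta$ is uniformly small with $\delta$. In the remaining part the first derivatives of $G$ in $(t,z)$ are bounded by $C_\delta\bar G$, locally in $z$. Hence $p$ is continuous for $t>0$, with a local modulus that depends only on $\phi$ and on the bounds of the data and coefficients. Since $\|H_t*\rho_i\|_\infty\le\phi(t)$, the sequence in (iii) is bounded and locally equicontinuous. Along a locally uniformly convergent subsequence we pass to the limit in the integral equation. For fixed $s<t$ we use the gaussian decay of $G$ and the vague convergence of $\rho_i$, and the integral in $s$ is dominated by $C\Theta$. By uniqueness, the limit is $p$.

Finally, (\ref{fk}) shows that in the regular case $p$ is nonnegative and does not exceed the solution with $a=0$. By (iii) this holds in general, and (i) follows. $\square$

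\medskip
When $\rho$ is a bounded function, the proof shows that every bounded distributional solution is continuous for $t>0$. We next record the bounds that do not depend on the force.

\head{Lemma 3.2.} {\it If $0\le p_0\in L^2\cap L^\infty$, then
\[
\sup_{t\le T}\|p(t)\|_2^2+\int_0^T\|\nabla_vp\|_2^2\,dt\le C\|p_0\|_2^2,
\]
where $C$ depends on $\phi$ but not on $F$ or $a$.}

\head{Proof.} By Proposition 3.1 (iii) we may assume that the problem is regular. Then
\[
\frac12\frac d{dt}\|p\|_2^2+\sigma\|\nabla_vp\|_2^2\le\frac{Nk}2\|p\|_2^2+\alpha_1\iint\rho p^2 .
\]
If $\rho\ne0$, the function $h=\int_0^\infty e^{-\lambda t}H_t*\rho\,dt$ is positive and solves $\lambda h-\Delta h=\rho$. Multiplying by $f^2/h$, we find for $f\in C_c^\infty(\R^N)$, and then for $f\in H^1$,
\[
\int\rho f^2\,dv\le\|h\|_\infty\int(|\nabla f|^2+\lambda f^2)\,dv .
\]
As $\|h\|_\infty\le\int_0^\infty e^{-\lambda t}\phi\,dt$, we can fix $\lambda$ with $\alpha_1\|h\|_\infty\le\sigma/2$. Gronwall's inequality concludes the proof. $\square$

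\head{Lemma 3.3.} {\it Suppose that (\ref{lin}) is regular and $0<\epsilon<1$. Let $\LL_FP=0$ and $\LL_FQ=\epsilon^{-1}\alpha_1\rho Q$, with $P(0)=Q(0)=p_0$. Then
\[
p\le P^{1-\epsilon}Q^\epsilon,\qquad\|P\|_\infty\le C\|p_0\|_\infty,\qquad\|Q(t)\|_2\le C\|p_0\|_2 .
\]
If $r\ge1$, $\LL_FP_r=0$ and $p_0^r\le P_r(0)\in C_c^\infty$, then $P^r\le CP_r$. The constants may depend on $\phi$, but not on $F$ or $a$.}

\head{Proof.} The bound for $Q$ is Lemma 3.2 with $\alpha_1/\epsilon$ in place of $\alpha_1$. The other assertions follow from (\ref{fk}) and H\"older's inequality. $\square$

\section{Velocity moments and velocity integrals}

Set $J(h)=\int\jv|h|\,dv$. H\"older's inequality in $v$ gives
\begin{equation}\label{holder}
\|J(h)\|_{L^r_x}\le C\|\jv^bh\|_{L^r_{xv}}\qquad\text{if }b>N+1-N/r .
\end{equation}
Since $\beta>N$, we can fix $r_*\in(N,N+\frac1{10}]$ such that $N+1-N/r_*<\beta$. Then
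\begin{equation}\label{vel}
\|\tilde h\|_\infty+\|J(h)\|_{L^1\cap L^{r_*}}\le C\|h\|_\X,\qquad|j(h)-j(h')|\le\omega_1J(h-h').
\end{equation}
The second bound is the triangle inequality, so it also covers vector valued weights. We first estimate the force in terms of the flux.

\head{Lemma 4.1.} {\it Assume (H1) and let $0\le j\in L^\infty(0,T;L^1\cap L^{r_*})$. The problem $\partial_tc=d\Delta c-\eta jc$, $c(0)=c_0$, has a unique bounded solution, which is continuous. Write $c=H_{dt}*c_0-u$. Then $0\le c,u\le\|c_0\|_\infty$ and, with constants that depend on $\|c_0\|_\infty$ but not on $j$,
\begin{align}
\|\nabla u(t)\|_n&\le C\|j\|_{L^\infty(0,t;L^r)},&&0\le\tfrac1r-\tfrac1n<\tfrac1N,\label{sob}\\
\int_0^t\!\!\int|\nabla u|^{2q}&\le C\int_0^t\!\!\int j^q,&&1\le q\le2.\label{gn}
\end{align}
If $c'$ corresponds to $c_0',j'$, and $\mu=\frac12+\frac N{2r_*}<1$, then
\begin{equation}\label{lipc}
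\|c(t)-c'(t)\|_{W^{1,\infty}}\le C\|c_0-c_0'\|_{W^{1,\infty}}+C\int_0^t\frac{\|j-j'\|_{L^\infty(0,s;L^{r_*})}}{(t-s)^\mu}\,ds,
\end{equation}
where $C$ now depends on the norms of $c_0,c_0',j,j'$.}

\head{Proof.} The problem reads $u(t)=\eta\int_0^tH_{d(t-s)}*(cj)(s)\,ds$. Convolution with $\nabla^lH_t$ maps $L^r$ to $L^n$ with norm $Ct^{-\frac l2-\frac N2(\frac1r-\frac1n)}$. Successive approximations and the singular Gronwall inequality give existence, uniqueness and (\ref{lipc}), also with any $r\in(N,r_*)$ in place of $r_*$. The functions $\min(j,i)$ tend to $j$ in $L^\infty(0,T;L^r)$ for such $r$. Therefore the maximum principle for bounded coefficients yields $c\ge0$. Then $u\ge0$, and the bounds for $c,u$ and (\ref{sob}) follow.

The function $u$ solves $\partial_tu-d\Delta u=\eta cj$ with $u(0)=0$. Multiplication by $u$ gives (\ref{gn}) for $q=1$. For $q>1$, combine the maximal regularity estimate $\|D^2u\|_{L^q_{tx}}\le C\|cj\|_{L^q_{tx}}$ \cite{lsu} with the Gagliardo-Nirenberg inequality $\|\nabla u\|_{2q}^2\le C\|u\|_\infty\|D^2u\|_q$ \cite{nirenberg}. $\square$

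\medskip
The estimates in the opposite direction rest on the following result of Serre \cite[Theorem 2.3]{serre}. It is stated there on bounded convex domains, which covers smooth tensors with compact support. The form below follows by truncation, mollification and Fatou's lemma.

\head{Lemma 4.2.} {\it Let $\mathcal A\in L^1(\R^{N+1})$ take values in the symmetric positive semidefinite matrices of size $N+1$. If its row-wise divergence is a finite measure, with total mass $\|{\rm Div}\,\mathcal A\|$, then
\[
\int_{\R^{N+1}}(\det\mathcal A)^{1/N}\le C_N\|{\rm Div}\,\mathcal A\|^{1+1/N}.
\]}

Given $R\ge1$, set $w(v)=(R^2+|v|^2)^{1/2}$. The sets $\Omega_W=\{W\le w<2W\}$, for $W=R,2R,4R,\dots$, form a partition of the velocity space. Let $\Omega_W^*=\{W/2\le w\le4W\}$. In the rest of this section $0<\tau\le T$, and the constants do not depend on $\tau$, $R$, $W$ or $F$.

\head{Lemma 4.3.} {\it Let $P$ solve a regular problem $\LL_FP=0$ and define
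\[
Y_W=\sup_{t\le\tau}\int\!\!\int_{\Omega_W^*}P\,dv\,dx+\frac1W\int_0^\tau\!\!\int\!\!\int_{\Omega_W^*}|F|P\,dv\,dx\,dt .
\]
For $2/3<\theta\le1$, with $C$ depending on $\|P(0)\|_\infty$,
\begin{equation}\label{shell}
\Big\|\int_{\Omega_W}P^\theta\,dv\Big\|_{L^2((0,\tau)\times\R^N)}\le CW^{N/6}Y_W^{2/3}.
\end{equation}}

\head{Proof.} For $\lambda>0$ let $g=g_\lambda=\lambda P/(\lambda+P)$, so that $0\le g\le\min(P,\lambda)$. Since $g$ is an increasing concave function of $P$,
\[
f:=\partial_tg+v\cdot\nabla_xg+(F-kv)\cdot\nabla_vg-\sigma\Delta_vg\ge0 .
\]
Choose $\chi\in C_c^\infty(1/2,4)$ with $0\le\chi\le1$ and $\chi=1$ on $[1,2]$. Set $\psi_0=\chi(w/W)$ and $\psi_i=\psi_0v_i/W$ for $1\le i\le N$. These functions are supported in $\Omega_W^*$ and satisfy $|\psi_i|\le4\psi_0$, $|\nabla\psi_i|\le C/W$ and $|\Delta\psi_i|\le C$. For $0\le i\le N$,
\begin{equation}\label{bal}
\partial_t\int\psi_ig\,dv+\nabla_x\cdot\int v\psi_ig\,dv=\int\psi_if\,dv+e_i,
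\end{equation}
where
\[
e_i=\int g\,[(F-kv)\cdot\nabla\psi_i-Nk\psi_i+\sigma\Delta\psi_i]\,dv,\qquad\|e_i\|_{L^1_{tx}}\le CY_W .
\]
Integrating (\ref{bal}) with $i=0$ gives $\iiint\psi_0f\le CY_W$. As $f\ge0$, the right side of (\ref{bal}) is bounded in $L^1_{tx}$ by $CY_W$ for every $i$.

Define, for $0<t<\tau$,
\[
\mathcal A(t,y)=\int\Big(1,\frac vW\Big)\otimes\Big(1,\frac vW\Big)\psi_0(v)\,g(t,Wy,v)\,dv,
\]
and $\mathcal A=0$ for other $t$. Its divergence consists of the left sides of (\ref{bal}), evaluated at $x=Wy$, and of the jumps at $t=0$ and $t=\tau$. Thus $\|{\rm Div}\,\mathcal A\|\le CW^{-N}Y_W$.

Let $\bar g=\int\psi_0g\,dv$. Where $\bar g>0$ we have $\det\mathcal A=\bar g^{N+1}\det\Sigma$, with $\Sigma$ the covariance of $v/W$ under the probability $\psi_0g\,dv/\bar g$. The density of $v/W$ is at most $\lambda W^N/\bar g$. By Chebyshev's inequality, half of its mass lies in an ellipsoid of volume $C(\det\Sigma)^{1/2}$. Hence
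\[
\det\mathcal A\ge\kappa\,\bar g^{N+3}\lambda^{-2}W^{-2N}.
\]
We apply Lemma 4.2 and return to the variable $x$:
\[
\int_0^\tau\!\!\int\bar g^{1+3/N}\,dx\,dt\le C\lambda^{2/N}WY_W^{1+1/N}.
\]
For $N=3$ this is an $L^2$ bound. For $N=2$ we use $\|\bar g\|_2\le\|\bar g\|_1^{1/6}\|\bar g\|_{5/2}^{5/6}$ and $\|\bar g\|_1\le TY_W$. In both cases
\[
\|\bar g\|_{L^2_{tx}}\le C\lambda^{1/3}W^{N/6}Y_W^{2/3}.
\]
Finally, take $\lambda_i=2^{-i}\|P\|_\infty$, $i\ge0$. Where $\lambda_i/2<P\le\lambda_i$ we have $g_{\lambda_i}\ge P/2$. Therefore $P^\theta\le C\sum_i\lambda_i^{\theta-1}g_{\lambda_i}$, and (\ref{shell}) follows because $\sum_i\lambda_i^{\theta-2/3}$ converges. $\square$

\medskip
We measure the size of the force through
\[
A_n(\tau)=\int_0^\tau\!\!\int(|F|-F_0)_+^n\,dx\,dt,
\]
where $F_0\ge0$ is a fixed number. This quantity is assumed finite whenever it appears.

\head{Proposition 4.4.} {\it Let $P$ be as in Lemma 4.3. Let $n\ge2$ and $1\le\ell<\frac32(n-1)$, and choose $R=(1+A_n(\tau))^{1/(n-1)}$. Then
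\begin{equation}\label{mom}
\sup_{t\le\tau}\iint w^\ell P+\int_0^\tau\!\!\iint|F|w^{\ell-1}P\le CR^\ell,\qquad Y_W\le C(R/W)^\ell .
\end{equation}
The constant depends on $F_0$, $\|P(0)\|_\infty$ and $\|\jv^\ell P(0)\|_1$.}

\head{Proof.} Write the left side of the first inequality as $R^\ell\mathcal B$. The number $\mathcal B$ is finite, and $Y_W\le C(R/W)^\ell\mathcal B$. We have
\[
\frac d{dt}\iint w^\ell P\le\ell\iint|F|w^{\ell-1}P+C\iint w^\ell P .
\]
With $F_1=(|F|-F_0)_+$ we can write $|F|\le(F_0+1)w+F_1\mathbf 1_{F_1>w}$. Since $w\le R\jv$, Gronwall's inequality gives
\[
\mathcal B\le C+CR^{-\ell}\int_0^\tau\!\!\iint F_1\mathbf 1_{F_1>w}\,w^{\ell-1}P .
\]
Split the last integral over the sets $\Omega_W$. On each of them use the Cauchy-Schwarz inequality in $(t,x)$, the bound $\|F_1\mathbf 1_{F_1>W}\|_{L^2_{tx}}\le W^{1-n/2}A_n^{1/2}$, and (\ref{shell}) with $\theta=1$. As $W^{N/6}\le W^{1/2}$,
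\begin{align*}
\mathcal B&\le C+CR^{-\ell}\sum_WW^{\ell-1}\,W^{1-n/2}A_n^{1/2}\,W^{1/2}(R/W)^{2\ell/3}\mathcal B^{2/3}\\
&=C+C(A_nR^{1-n})^{1/2}\,\mathcal B^{2/3}\sum_W(W/R)^{\frac\ell3-\frac{n-1}2}.
\end{align*}
The series converges and $A_nR^{1-n}\le1$. Thus $\mathcal B\le C+C\mathcal B^{2/3}$, and $\mathcal B\le C$. $\square$

\medskip
We can now estimate the flux for the full linear problem.

\head{Proposition 4.5.} {\it Assume (H2)-(H3) and let $p$ solve (\ref{lin}). The following bounds hold with constants that depend on $F_0$, $\phi$ and $\|p_0\|_\X$, but not on $F$ or $a$.
\begin{itemize}
\item[(i)] There are $q\in(1.95,2)$ and $\delta>0$, depending only on $N$ and $\beta$, such that for every interval $I\subset(0,\tau)$
\begin{equation}\label{key}
\int_I\!\int J(p)^q\,dx\,dt\le C|I|^\delta\,(1+A_{2q}(\tau)).
\end{equation}
\item[(ii)] If $1<r\le r_*$, $n\ge2$ and $(N+1)r-N<\frac32(n-1)$, then
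\[
\sup_{t\le\tau}\|J(p(t))\|_r\le C(1+A_n(\tau))^{3/2}.
\]
\end{itemize}}

\head{Proof.} Extend $F$ by zero outside $(0,\tau)$. By convexity, mollification does not increase $A_n$. We can also approximate $p_0$ by nonnegative $C_c^\infty$ functions whose norms in $\X$ are at most $C\|p_0\|_\X$. By Proposition 3.1 (iii) and Fatou's lemma, it is enough to treat regular problems. Let $P,Q$ be as in Lemma 3.3.

(i) Take $\ell=\min(\beta,4)>N$. Then $\frac{2\ell}3-\frac N6>\frac N2\ge1$, so we can fix $\epsilon\in(0,\frac1{20}]$ with
\begin{equation}\label{eps}
\Big(\frac{2\ell}3-\frac N6\Big)\Big(1-\frac\epsilon2\Big)>1 .
\end{equation}
Set $q=4/(2+\epsilon)$, $n=2q$ and $\theta=(1-\epsilon)/(1-\epsilon/2)$. Then $q>1.95$, $\theta>2/3$ and $\ell<\frac32(n-1)$. Choose $R$ as in Proposition 4.4. Lemma 3.3 and H\"older's inequality give
\[
\int_{\Omega_W}p\,dv\le\Big(\int_{\Omega_W}P^\theta\,dv\Big)^{1-\epsilon/2}\Big(\int Q^2\,dv\Big)^{\epsilon/2}.
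\]
We have $\frac1q=\frac12(1-\frac\epsilon2)+\frac\epsilon2$ and $\int_I\|Q\|_2^2\,dt\le C|I|$. Also, $\jv\le2W$ on $\Omega_W$. By (\ref{shell}), (\ref{mom}) and (\ref{eps}),
\begin{align*}
\|J(p)\|_{L^q(I\times\R^N)}&\le C|I|^{\epsilon/2}\sum_WW\big[W^{N/6}(R/W)^{2\ell/3}\big]^{1-\epsilon/2}\\
&\le C|I|^{\epsilon/2}R^{1+\frac N6(1-\frac\epsilon2)}.
\end{align*}
Raise this to the power $q$. Since $q(1-\epsilon/2)=2(q-1)$ and $N\le3$, the exponent of $R$ becomes
\[
q+\tfrac N3(q-1)\le2q-1 .
\]
As $R^{2q-1}=1+A_{2q}$, we obtain (\ref{key}) with $\delta=\epsilon q/2$.

(ii) Choose $b$ with $N+1-N/r<b<\beta$ and $br<\frac32(n-1)$. Define $r_1$ and $b_1$ by $\frac1r=\frac{1-\epsilon}{r_1}+\frac\epsilon2$ and $b_1=b/(1-\epsilon)$. For small $\epsilon$ we have $r_1>1$, $b_1<\beta$ and $1<\ell:=b_1r_1<\frac32(n-1)$. By (\ref{holder}) and Lemma 3.3,
\[
\|J(p)\|_r\le C\|\jv^{b_1}P\|_{r_1}^{1-\epsilon}\|Q\|_2^\epsilon\le C\Big(\iint\jv^\ell P_{r_1}\Big)^{(1-\epsilon)/r_1}.
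\]
The function $p_0^{r_1}$ is continuous with compact support, and $\iint\jv^\ell p_0^{r_1}\le\|p_0\|_\X^{r_1}$. So $P_{r_1}(0)$ can be chosen with $\|P_{r_1}(0)\|_\infty+\|\jv^\ell P_{r_1}(0)\|_1\le C$. Proposition 4.4, applied to $P_{r_1}$, bounds the last integral by $C(1+A_n)^{\ell/(n-1)}$. This proves (ii). $\square$

\section{Iterative scheme and global solutions}

By a solution of (\ref{eq:p})-(\ref{eq:0}) on $[0,T]$ we mean a pair of nonnegative functions that satisfies the equations and the initial conditions in the sense of distributions, with
\begin{equation}\label{class}
p\in L^\infty(0,T;\X),\quad p\text{ continuous for }t>0,\quad c\in L^\infty(0,T;W^{1,\infty}).
\end{equation}
Continuity is automatic for bounded $\rho$, so this class includes the solutions of \cite{cd}.

As in \cite{cd}, we freeze the nonlocal coefficients and keep the anastomosis term in the linear operator. We also truncate the force. Let $\Pi_L$ be the projection of $\R^N$ onto the closed ball of radius $L$. Starting from $p_0^*=0$, we define for $m\ge0$
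\begin{align}
&\partial_tc_m^*=d\Delta c_m^*-\eta c_m^*\,j(p_m^*),&&c_m^*(0)=c_0,\label{cm}\\
&\LL_{\Pi_LF(c_m^*)}\,p_{m+1}^*=\Big(\alpha(c_m^*)\rho-\gamma\int_0^t\tilde p_m^*\,ds\Big)p_{m+1}^*,&&p_{m+1}^*(0)=p_0.\label{pm}
\end{align}

\head{Theorem 5.1.} {\it Let $N=2$ or $3$ and $|\omega(v)|\le\omega_1\jv$, and assume (H1)-(H3). For every $T>0$, problem (\ref{eq:p})-(\ref{eq:0}) has a unique solution on $[0,T]$. The quantities
\[
\sup_{t\le T}\Big(\|p\|_\X+\|\tilde p\|_\infty+\|j(p)\|_{L^1\cap L^{r_*}}+\|c\|_{W^{1,\infty}}\Big),\qquad\int_0^T\|\nabla_vp\|_2^2\,dt
\]
are bounded in terms of $T$, $\beta$, $\phi$, $\|p_0\|_\X$, $\|c_0\|_{W^{1,\infty}}$ and the parameters. If $\nabla c_0\in L^2$, then $\nabla c\in L^\infty(0,T;L^2)$. Two solutions satisfy
\begin{equation}\label{stab}
\sup_{t\le T}\big(\|p-p'\|_\X+\|c-c'\|_{W^{1,\infty}}\big)\le C\big(\|p_0-p_0'\|_\X+\|c_0-c_0'\|_{W^{1,\infty}}\big),
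\end{equation}
with $C$ uniform on bounded sets of data.}

\medskip
We first solve the truncated system. Then we bound its force independently of $L$, so that the truncation can be removed. Constants may now depend on $\phi$ and on the norms of the data. Those that also depend on $L$ are written $C_L$.

\head{Proof.}

\step{Step 1: Construction of the iterates}
Suppose that $0\le p_m^*\in L^\infty(0,T;\X)$. By (\ref{vel}) and Lemma 4.1, $c_m^*$ is well defined and nonnegative, and the coefficients of (\ref{pm}) are bounded. Proposition 3.1 gives $p_{m+1}^*$, with $0\le p_{m+1}^*\le C_L\bar S(t)p_0$. This constant does not depend on $m$, because it does not depend on the anastomosis coefficient. From (G2), (\ref{vel}) and (\ref{sob}),
\[
\sup_{t\le T}\big(\|p_m^*\|_\X+\|c_m^*\|_{W^{1,\infty}}\big)\le C_L .
\]

\step{Step 2: Convergence of the iterates}
Let $D_m(t)=\sup_{s\le t}\|p_{m+1}^*(s)-p_m^*(s)\|_\X$. The maps $c\mapsto\alpha(c)$ and $c\mapsto\Pi_LF(c)$ are Lipschitz from bounded sets of nonnegative functions in $W^{1,\infty}$ into $L^\infty$. Proposition 3.1 (ii), (\ref{vel}) and (\ref{lipc}) yield
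\[
D_{m+1}(t)\le C_L\int_0^t(t-s)^{-\mu}D_m(s)\,ds .
\]
By induction $D_m(T)\le C_L^{m+1}/\Gamma(1+m(1-\mu))$, which is summable. Hence $(p_m^*,c_m^*)$ converges in $\X\times W^{1,\infty}$, uniformly in time. The limit $(p,c)$ satisfies (\ref{class}) and solves (\ref{eq:p})-(\ref{eq:0}) with $\Pi_LF(c)$ in place of $F(c)$.

\step{Step 3: A space-time bound for the flux}
Let $u$ be as in Lemma 4.1, with $j=j(p)$. We apply Section 4 with $F=\Pi_LF(c)$ and $F_0=d_1\|\nabla c_0\|_\infty$. Then
\begin{equation}\label{F1}
(|F|-F_0)_+\le(|F(c)|-F_0)_+\le d_1|\nabla u| .
\end{equation}
Take $q$ from Proposition 4.5 (i) and set $y(t)=1+\int_0^t\!\int J(p)^q$. This is finite by (\ref{vel}). Inequality (\ref{gn}) gives $A_{2q}(t)\le Cy(t)$. Using (\ref{key}) with $\tau=t$ and $I=(t',t)$, we obtain
\[
y(t)-y(t')\le C(t-t')^\delta\,y(t),\qquad0\le t'<t\le T .
\]
Fix $h>0$ such that $Ch^\delta\le1/2$. Then $y(t)\le2y(t')$ whenever $t-t'\le h$. Thus $y(T)\le2^{1+T/h}$, and $A_{2q}(T)\le C$ independently of $L$.

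\step{Step 4: Boundedness of the force}
We use two implications alternately:
\begin{itemize}
\item A bound for $A_n(T)$ gives a bound for $J(p)$ in $L^\infty(0,T;L^r)$ if $1<r\le r_*$ and $(N+1)r-N<\frac32(n-1)$. This is Proposition 4.5 (ii).
\item A bound for $J(p)$ in $L^\infty(0,T;L^r)$ gives a bound for $A_n(T)$ if $0\le\frac1r-\frac1n<\frac1N$. This follows from (\ref{sob}) and (\ref{F1}).
\end{itemize}
We start from $n=2q$, for which $\frac32(n-1)>4.35$. If $N=2$, then $3r_*-2\le4.3$ and we reach $r=r_*$ at once. If $N=3$, the pairs
\[
(n,r)=\big(2q,\tfrac95\big),\quad\big(\tfrac{22}5,2\big),\quad\big(\tfrac{23}4,\tfrac52\big),\quad(8,r_*)
\]
satisfy the first condition, and each $r$ satisfies the second one with the next $n$. In both dimensions $J(p)$ is bounded in $L^\infty(0,T;L^{r_*})$ independently of $L$.

Since $r_*>N$, (\ref{sob}) with $n=\infty$ gives $\|F(c)\|_\infty\le C_*$, with $C_*$ independent of $L$. We choose $L=C_*$. Then $\Pi_LF(c)=F(c)$, and $(p,c)$ solves the original problem.

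\step{Step 5: Regularity}
With $L$ fixed in this way, Step 1, (\ref{vel}) and Lemma 3.2 give the stated bounds. The assertion on $\nabla c$ in $L^2$ follows from (\ref{sob}) with $r=n=2$.

\step{Step 6: Stability and uniqueness}
Take any two solutions in the class (\ref{class}). By (\ref{vel}), Proposition 3.1 and Lemma 4.1 apply to both. As in Step 2, the function $D(t)=\sup_{s\le t}\|p(s)-p'(s)\|_\X$ satisfies
\[
D(t)\le C\big(\|p_0-p_0'\|_\X+\|c_0-c_0'\|_{W^{1,\infty}}\big)+C\int_0^t(t-s)^{-\mu}D(s)\,ds,
\]
with $C$ depending on the norms of the two solutions. The singular Gronwall inequality and (\ref{lipc}) give (\ref{stab}), and hence uniqueness. Both solutions therefore obey the bounds of Step 5, so $C$ depends only on the norms of the data. $\square$

\section{Branching through Dirac measures}

For a nonnegative Radon measure $\rho$ and an open ball $B\subset\R^N$, define
\[
\mathcal E_B(\rho)=\int_0^1\!\!\int_B\!\int_BH_t(v-v')\,\rho(dv)\,\rho(dv')\,dt .
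\]
This energy is finite under (H3). Near the origin, the kernel $\int_0^1H_t\,dt$ behaves like $\log(1/|v|)$ if $N=2$ and like $1/|v|$ if $N=3$. Consequently
\begin{equation}\label{inf}
\rho\ne0,\quad\text{and}\quad\mathcal E_B(\rho)=\infty\ \text{ whenever }\rho(B)>0,
\end{equation}
holds for $\rho=\delta_{v_0}$ in both dimensions, and for arc length on a circle in $\R^3$. The Dirac measure in $\R^2$ and arc length in $\R^3$ satisfy $\rho(B_r(v))\le Cr^{N-2}$. So the next result shows that the condition $\vartheta>N-2$ cannot be weakened to $\vartheta\ge N-2$. The phenomenon is analogous to the instantaneous blow-up found by Baras and Goldstein \cite{bg} for heat equations with singular potentials. Here we must also show that anastomosis, chemotaxis and the consumption of $c$ do not prevent it.

\head{Theorem 6.1.} {\it Let $N=2$ or $3$, $|\omega(v)|\le\omega_1\jv$ and $T>0$. Assume (H1)-(H2), with $p_0\not\equiv0$ and $c_0\not\equiv0$.
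\begin{itemize}
\item[(i)] If $\rho$ satisfies (\ref{inf}), then (\ref{eq:p})-(\ref{eq:0}) has no solution on $[0,T]$ in the class (\ref{class}).
\item[(ii)] Suppose that $\mathcal E_B(\rho)=\infty$ for some ball $B$. Let $\rho_i\ge0$ be bounded functions that converge vaguely to $\rho$, and let $(p_i,c_i)$ be the corresponding solutions. Then $\mathcal E_B(\rho_i)\to\infty$, and there is $\kappa>0$ such that, for large $i$,
\[
\int_0^T\!\!\int\big(\tilde p_i+j(p_i)\big)\,dx\,dt\ge\kappa\log\mathcal E_B(\rho_i).
\]
\end{itemize}}

For the flux with cut-off of \cite{cd} we have $j(p_i)\le C\tilde p_i$. In that case (ii) says that the time integral of the number of tips diverges on every interval $(0,T)$.

\head{Proof.} Constants may depend on the data, on $B$ and on the sequence $(\rho_i)$, but not on $i$.

\step{Step 1: A lower bound for the growth factor}
Given a solution, let $\Lambda=\int_0^T\!\int(\tilde p+j)$. Choose a bounded set $O$ of positive measure on which $c_0\ge\kappa$, and a ball $B'$ that contains all points within distance $1$ of $O$. Let $\mathsf Y$ be a Brownian motion with generator $d\Delta$, started at $0$. The Feynman-Kac formula, applied to $\min(j,l)$ with $l\to\infty$, gives
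\[
\int_{B'}c(t)\,dx\ge\kappa\,\E\Big[\mathbf 1_{|\mathsf Y_t|\le1}\int_O\exp\Big(-\eta\int_0^tj(s,x+\mathsf Y_s)\,ds\Big)dx\Big].
\]
For each path, Jensen's inequality bounds the inner integral below by $|O|e^{-\eta\Lambda/|O|}$. Since $\alpha(c)\ge\alpha_1c/(c_R+\|c_0\|_\infty)$,
\begin{equation}\label{lowc}
\int_{B'}\alpha(c(t,x))\,dx\ge\kappa e^{-C\Lambda},\qquad0\le t\le T .
\end{equation}

\step{Step 2: A representation of the density}
Let $M_0=\|p_0\|_1$, and let $Z$ solve (\ref{langevin}) with initial density $p_0/M_0$. For a solution with bounded $\rho$, put $a=\gamma\int_0^t\tilde p\,ds$, $\mathcal M_t=(2\sigma)^{-1/2}\int_0^tF(c)(s,X_s)\cdot d\mathsf B_s$, and
\[
\Psi_t=\mathcal M_t-\tfrac12\langle\mathcal M\rangle_t+\int_0^t(\alpha(c)\rho-a)(s,Z_s)\,ds,\qquad\Psi_t^-=-\mathcal M_t-\tfrac12\langle\mathcal M\rangle_t .
\]
The formulas of Girsanov and Feynman-Kac \cite{friedman} give, for bounded $\varphi\ge0$,
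\begin{equation}\label{gir}
\int\varphi\,p(t)\,dz=M_0\E[\varphi(Z_t)e^{\Psi_t}],\qquad\int\varphi\,p^-(t)\,dz=M_0\E[\varphi(Z_t)e^{\Psi_t^-}],
\end{equation}
where $\LL_{-F(c)}p^-=0$ and $p^-(0)=p_0$. These identities pass from regular problems to bounded coefficients by Proposition 3.1 (iii), because $Z_s$ has a density and the exponentials are bounded in $L^2$. Notice that $\E e^{\Psi_t^-}=1$ and
\begin{equation}\label{sum}
\Psi_t+\Psi_t^-=\int_0^t\Big(\alpha(c)\rho-a-\frac{|F(c)|^2}{2\sigma}\Big)(s,Z_s)\,ds .
\end{equation}
For a given solution this sum is bounded below. Apply the Cauchy-Schwarz inequality in (\ref{gir}) and let $\varphi$ concentrate at a point. We find that $p\,p^-$ dominates a positive multiple of $(S(t)p_0)^2$. Thus $p>0$ everywhere for $t>0$.

\step{Step 3: Nonexistence}
Suppose that (\ref{inf}) holds and that $(p,c)$ is a solution. We claim that $\alpha(c)p=0$ whenever $0<t<T$ and $v\in{\rm supp}\,\rho$. Otherwise, by continuity, $\alpha(c)p\ge\kappa$ on a set $O'\times B$, where $O'$ is open in $(t,x)$ and $B$ is a ball with $\rho(B)>0$. Take $0\le\varphi\in C_c^\infty(O')$, $\varphi\not\equiv0$, and $0\le\chi\in C_c^\infty(\R^N)$ equal to $1$ on $B$. Set
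\[
\psi_\delta=\chi\int_\delta^1H_t*(\mathbf 1_B\rho)\,dt .
\]
We have $\|\nabla H_t\|_1\le Ct^{-1/2}$ and $\Delta\int_\delta^1H_t\,dt=H_1-H_\delta$. Hence $\psi_\delta$, $\nabla\psi_\delta$ and $\Delta\psi_\delta$ are bounded in $L^1$ as $\delta\to0$. Test (\ref{eq:p}) with $\varphi(t,x)\psi_\delta(v)$. As $p$, $F(c)$ and $\tilde p$ are bounded, every term except the branching term stays bounded. Therefore $\int_B\psi_\delta\,d\rho\le C$, and $\mathcal E_B(\rho)<\infty$. This contradicts (\ref{inf}) and proves the claim.

The branching term thus vanishes, and $(p,c)$ is also a solution for $\rho=0$. By Step 2, $p>0$ for $t>0$. By (\ref{lowc}), $\alpha(c(t))\not\equiv0$. This contradicts the claim, and (i) is proved.

\step{Step 4: Weighting paths by their occupation time}
We turn to (ii). By lower semicontinuity, $\mathcal E:=\mathcal E_B(\rho_i)\to\infty$. For large $i$, the function $\varrho=\mathbf 1_B\rho_i$ satisfies $\kappa\le\int\varrho\le C$. We drop the index $i$ from the solution and define
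\[
U=\int_{T/4}^{T/2}\varrho(V_t)\,dt,\qquad\hat\E[\,\cdot\,]=\E[\,\cdot\;U]/\E U .
\]
For $T/4\le t\le T/2$, the density of $V_t$ is bounded above, and the density of $Z_t$ is bounded below on $B'\times B$. In particular $\kappa\le\E U\le C$.

The law of $V_{s+h}$ given $Z_s=(x,v)$ is gaussian, with mean $e^{-kh}v$ and variance $\sigma(1-e^{-2kh})/k$ in each coordinate. For $v,v'\in B$ and $h\le T$, its density at $v'$ lies between two constant multiples of $H_{\sigma h}(v-v')$. The Markov property then gives
\begin{equation}\label{U2}
\E U^2\le C(1+\mathcal E).
\end{equation}
Together with (\ref{lowc}) it also gives, for $\tau\ge T/2$,
\begin{align}
\hat\E\int_0^\tau(\alpha(c)\rho_i)(s,Z_s)\,ds
&\ge\kappa\int_{T/4}^{3T/8}\!\!\int_0^{T/8}\E\big[\alpha(c(s,X_s))\varrho(V_s)\varrho(V_{s+h})\big]\,dh\,ds\nonumber\\
&\ge\kappa e^{-C\Lambda}(\mathcal E-C).\label{gain}
\end{align}

For a fixed Brownian path, the map $Z_0\mapsto(X_s,V_t)$ is affine and triangular, with determinant $e^{-Nkt}$. Since $p_0$ is bounded, the joint density of $(X_s,V_t)$ is bounded, uniformly in $s,t\le T$. So $\hat\E f(X_s)\le C\|f\|_1$ for all $f\ge0$. Now $\|a(s)\|_1\le\gamma\Lambda$ and $|F(c)|\le F_0+d_1|\nabla u|$, while (\ref{gn}) with $q=1$ gives $\iint|\nabla u|^2\le C\Lambda$. Hence
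\begin{equation}\label{loss}
\hat\E\int_0^T\Big(a+\frac{|F(c)|^2}{2\sigma}\Big)(s,X_s)\,ds\le C(1+\Lambda).
\end{equation}

\step{Step 5: Divergence of the regularized solutions}
Jensen's inequality gives the usual entropy bound
\[
\hat\E\Phi\le\log\E e^\Phi+\hat\E\log\frac U{\E U}\le\log\E e^\Phi+\log\frac{\E U^2}{(\E U)^2}
\]
for every integrable random variable $\Phi$. Choose $\tau\in[T/2,T]$ such that $\|p(\tau)\|_1\le2\Lambda/T$. By (\ref{gir}), $\E e^{\Psi_\tau}\le C\Lambda$. Apply the entropy bound to $\Psi_\tau$ and to $\Psi_\tau^-$, and add the results. Using (\ref{sum})-(\ref{loss}), we obtain
\[
\kappa e^{-C\Lambda}(\mathcal E-C)\le C\big(1+\Lambda+\log(1+\mathcal E)\big).
\]
Thus $\mathcal E\le Ce^{C\Lambda}\log(2+\mathcal E)$. Since $\mathcal E\to\infty$, this gives $\Lambda\ge\kappa\log\mathcal E$ for large $i$. $\square$

\end{document}
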